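\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, url, thmtools, thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fq}{\mathbb F_q}

\begin{document}

\title{On an extremal property of the Deligne--Lusztig curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a curve over $\Fq$ with $n$ distinct Frobenius eigenvalues has at most $q^{n/2+1}+1$ rational points, and that in positive genus the bound is attained exactly by the Hermitian, Suzuki, and Ree curves.
For fixed $n$ and large $q$, every other curve falls short of the bound by a factor of at least $2-o(1)$.
This follows from a general embedding theorem for the Frobenius linear series.
\end{abstract}

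\maketitle

\section{Introduction}

Throughout, $X$ is a curve of genus $g \geq 1$ over $\Fq$, assumed smooth, projective, and geometrically irreducible, and $N$ is its number of rational points.
Write $n$ for the number of \emph{distinct} eigenvalues of the Frobenius $\Fr$ on the Jacobian of $X$, and
\[
 m(t) = a_nt^n + \cdots + a_1t + a_0 \in \mathbb Z[t], \qquad a_n = 1,
\]
for the polynomial having these eigenvalues as simple roots.
As $\Fr$ is semisimple, $m(\Fr)$ kills the Jacobian.
So if $P_0$ is a rational point, every geometric point $P$ satisfies
\begin{equation}\label{fundequiv}
 a_0P + a_1\Fr(P) + \cdots + a_n\Fr^n(P) \sim m(1)P_0 .
\end{equation}
The complete series $\mathcal D_X = |mP_0|$, where $m = |m(1)|$, is the \emph{Frobenius linear series} of $X$; see \cite[\S1.3]{FT98}.

This series is most informative when $X$ has many points and few eigenvalues.
The best known such curves are the three families of \emph{Deligne--Lusztig curves} \cite{Han92}:
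\[
\begin{array}{l|cccc}
 & q & g & N & m(t) \\ \hline
 \text{Hermitian} & q_0^2 & \frac12 q_0(q_0-1) & q^{3/2}+1 & t+q_0 \\[2pt]
 \text{Suzuki} & 2q_0^2 & q_0(q-1) & q^2+1 & t^2+2q_0t+q \\[2pt]
 \text{Ree} & 3q_0^2 & \frac32 q_0(q-1)(q+q_0+1) & q^3+1 & (t^2+3q_0t+q)(t^2+q)
\end{array}
\]
We allow $q_0=1$ in the last two rows.
Much work has gone into recognizing these curves from numerical data.
That $q$, $g$, and $N$ determine the curve was proved by R\"uck and Stichtenoth \cite{RS94} in the Hermitian case, and by Fuhrmann and Torres \cite{FT98} in the Suzuki case.
The Ree case was the question behind Skabelund's computation of an order sequence in \cite{Ska17}, and it has recently been settled for $q_0 \geq 3$ by Tafazolian \cite{Taf26}.

Each of these theorems begins with the invariants of one known curve.
Here we characterize the three families at once, among all curves over all finite fields, with no assumption on the genus, the characteristic, or the values of the eigenvalues.

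\begin{restatable}{theorem}{Bound}\label{bound}
A curve $X$ over $\Fq$ with $n$ distinct Frobenius eigenvalues satisfies
\[
 N \leq q^{n/2+1}+1 .
\]
Equality holds if and only if $X$ is $\Fq$-isomorphic to a Hermitian, Suzuki, or Ree curve.
\end{restatable}

The extremal curves are moreover isolated.

\begin{restatable}{theorem}{Gap}\label{gap}
If $X$ is not $\Fq$-isomorphic to a Hermitian, Suzuki, or Ree curve, then
\[
 N < \left( \frac12 + \frac{2\sqrt n}{q^{1/4}} \right) q^{n/2+1} + 1 .
\]
\end{restatable}

The constant $1/2$ cannot be lowered for $n = 1$, $2$, or $4$.
We do not know whether it can be lowered for other $n$.

Theorem \ref{bound} is an analogue of the Moore bound for graphs together with the theorem of Feit and Higman \cite{FH64} on generalized polygons.
The values $n+2 = 3,4,6$ for which it is sharp are the Coxeter numbers of $A_2$, $B_2$, and $G_2$.
Its leading term is not new.
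If $N \geq 2$, then \eqref{fundequiv} makes $m$ a non-gap at $P_0$, and the bound of Lewittes \cite{Lew90} gives $N \leq qm+1 \leq q(\sqrt q+1)^n+1$.
That estimate is weaker than ours by a factor exponential in $n$, and the Deligne--Lusztig curves do not attain it.
Bounds for the genus in terms of the number of eigenvalues are due to Elkies, Howe, and Ritzenthaler \cite{EHR14}.
For $n=1$ our theorems come down to known facts about maximal curves \cite{RS94}, \cite{FT96}, for which much more is now available \cite{MW26}.

Theorem \ref{gap} is geometric, and rests on the following result.
Its first part was proved for maximal curves by Korchm\'aros and Torres \cite{KT01}, and for the Suzuki and Ree curves by Eid and Duursma \cite{ED13}.
The tangency condition in its second part is the one satisfied by the embedding of the Ree curve studied in \cite{Ska17}.

\begin{restatable}{theorem}{Embedding}\label{embedding}
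Suppose that $X$ has a rational point and that $a_k \geq 0$ for all $k$.
Then $\mathcal D_X$ is very ample.
If in addition $a_1 > a_2 > \cdots > a_n$, and in this embedding $\Fr(P)$ lies on the tangent line at $P$ for general $P$, then $X$ is a Hermitian, Suzuki, or Ree curve.
\end{restatable}

Conditions of this kind on the $a_k$ appear as hypotheses in \cite[\S1.3]{FT98}.
We show that they hold automatically when $N$ is large enough.
Theorems \ref{bound}, \ref{embedding}, and \ref{gap} are proved in Sections \ref{sec:bound}, \ref{sec:embedding}, and \ref{sec:gap}.
The final section supplies the uniqueness of the Ree curve over $\mathbb F_3$, which is needed for Theorem \ref{bound} and is not covered by \cite{Taf26}.

\section{Background}

Let $\alpha_1,\ldots,\alpha_{2g}$ be the Frobenius eigenvalues with multiplicity.
They have absolute value $\sqrt q$ and are permuted by complex conjugation.
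For $k \geq 0$ put $N_k = q^k+1-\sum_i \alpha_i^k$.
Then $N_0 = 2-2g$, and $N_k = \#X(\mathbb F_{q^k}) \geq N$ for $k \geq 1$.
From $q-\alpha = -\alpha(1-\bar\alpha)$ we get $m(q) = a_0m(1)$, and therefore
\begin{equation}\label{counts}
 \sum_{k=0}^n a_kN_{k+j} = q^jm(q)+m(1) = m(1)(q^ja_0+1), \qquad j \geq 0 .
\end{equation}

We normalize by setting
\[
 z_i = \alpha_i/\sqrt q, \qquad t_k = \sum_{i=1}^{2g} z_i^k, \qquad b_k = a_kq^{(k-n)/2}.
\]
Thus $t_{-k} = t_k$, $|t_k| \leq t_0 = 2g$, and
\begin{equation}\label{tk}
 t_k = q^{k/2}-(N_k-1)q^{-k/2} \leq q^{k/2}-(N-1)q^{-k/2}, \qquad k \geq 1 .
\end{equation}
The roots of the monic polynomial $B(z) = \sum b_kz^k$ are the distinct $z_i$, so
\begin{equation}\label{rows}
 \sum_{k=0}^n t_{k-j}b_k = 0, \qquad j \in \mathbb Z .
\end{equation}
Call a polynomial $\sum_{k=0}^r u_kz^k$ of degree $r$ \emph{palindromic} if $u_k = u_{r-k}$ for all $k$.
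Pairing conjugate roots shows that $B(z)$ is palindromic if $B(1) \neq 0$, and that $(z-1)B(z)$ is palindromic otherwise.

For real $u_0,\ldots,u_r$ we have
\begin{equation}\label{psd}
 T(u) := \sum_{j,k} t_{k-j}u_ju_k = \sum_{i=1}^{2g} \Big| \sum_k u_kz_i^k \Big|^2 \geq 0 .
\end{equation}
This is the positivity behind the explicit formula bounds of Serre and Oesterl\'e \cite{Ser20}; see also \cite{HP19}.
If the $u_k$ are nonnegative and $c_k = \sum_j u_ju_{j+k}$, then \eqref{tk} and \eqref{psd} give
\begin{equation}\label{serre}
 c_0\,g \geq \sum_{k=1}^r c_k \big( (N-1)q^{-k/2}-q^{k/2} \big),
\end{equation}
and equality forces every $z_i$ to be a root of $\sum u_kz^k$.

We quote the known uniqueness theorems in the following form.

\begin{lemma}[\cite{RS94}, \cite{FT98}, \cite{Taf26}]\label{unique}
Let $q \neq 3$.
A curve over $\Fq$ with the same genus and number of rational points as a Hermitian, Suzuki, or Ree curve over $\Fq$ is $\Fq$-isomorphic to it.
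\end{lemma}

For $q=2$ this is the elementary fact that only one elliptic curve over $\mathbb F_2$ has five points.

Finally we need two facts about space curves, due to St\"ohr and Voloch \cite{SV86} and to Hefez and Voloch \cite{HV90}.
Let $f = (f_0:\cdots:f_r)$ be an embedding of $X$ over $\Fq$ of degree $d$, and let $f'$ denote the derivative with respect to a separating variable.
The Frobenius order $\nu_1$ of $f$ is $1$ if the vectors $f$, $f'$, and $f^q = (f_0^q,\ldots,f_r^q)$ are linearly independent over $\Fq(X)$.
Otherwise $\nu_1 > 1$, which means that $\Fr(P)$ lies on the tangent line at a general point $P$.

\begin{lemma}\label{SVHV}
If $\nu_1 = 1$, then $2N \leq 2g-2+(q+2)d$.
If $\nu_1 > 1$, then $N = (q-1)d-(2g-2)$.
\end{lemma}

\begin{proof}
Let $L$ be the hyperplane bundle and $K$ the canonical bundle.
At a rational point, with a local parameter $t$ and a trivialization of $L$ defined over $\Fq$, we have
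\[
 f^q \equiv f - t\,\frac{df}{dt} \mod t^2 .
\]
If $\nu_1=1$, some coordinate of $f \wedge df \wedge f^q$ is a nonzero section of $L^{q+2} \otimes K$, and it vanishes at least twice at each rational point.

If $\nu_1>1$, then $f \wedge f^q = \beta\, f \wedge df$ for a section $\beta$ of $L^{q-1} \otimes K^{-1}$, which is regular because $f \wedge df$ vanishes nowhere.
Since $f$ is injective, the zeros of $\beta$ are the rational points.
The congruence shows that they are simple.
\end{proof}

\section{The Bound and Its Equality Case}\label{sec:bound}

The identity \eqref{counts} bounds $N$ as soon as the $a_k$ are known to be positive.
This would follow from a Perron--Frobenius argument if $t_1,\ldots,t_n$ were all negative.
They need not be: $t_4 > 0$ for the Ree curve.
However, the form $T$ acquires the required signs when it is restricted to palindromic vectors.

\begin{lemma}\label{folding}
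Let $r \geq 1$ and suppose that $N-1 > q^{r/2}$.
\begin{enumerate}
\item If $0 \leq j,k \leq r$ and $k \notin \{j,r-j\}$, then $t_{k-j}+t_{r-j-k} < 0$.
\item A real monic palindromic polynomial of degree $r$ which vanishes at every $z_i$ has all of its coefficients positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The integers $e = |k-j|$ and $e' = |r-j-k|$ are positive, and
\[
 e+e' = \max(|r-2j|,|r-2k|) \leq r.
\]
By \eqref{tk},
\[
 t_e+t_{e'} \leq (q^{e/2}+q^{e'/2})\big(1-(N-1)q^{-(e+e')/2}\big) < 0 .
\]
This proves (1).

Let $u = (u_0,\ldots,u_r)$ be the coefficient vector of a polynomial as in (2), and let $v_k = |u_k|$.
Since $u$ is palindromic,
\[
 2T(u) = \sum_{j,k} (t_{k-j}+t_{r-j-k})u_ju_k ,
\]
and the same formula holds for $v$.
On replacing $u$ by $v$, the terms with $k \in \{j,r-j\}$ do not change, and by (1) the others do not increase.
Hence $0 \leq T(v) \leq T(u) = 0$.
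Equality shows that no two $u_k$ have opposite signs, so $u = v$.

Now add the relation $\sum_k t_{k-j}u_k = 0$ to the same relation with $r-j$ in place of $j$.
This gives
\begin{equation}\label{folded}
 \sum_{k=0}^r (t_{k-j}+t_{r-j-k})u_k = 0 .
\end{equation}
If $u_j = u_{r-j}$ were zero, then (1) and \eqref{folded} would force $u=0$.
\end{proof}

\begin{lemma}\label{positive}
If $N-1 > q^{(n+1)/2}$, then $B$ is palindromic, $a_0 = q^{n/2}$, and $a_k > 0$ for $0 \leq k \leq n$.
\end{lemma}

\begin{proof}
If $B(1) = 0$, then $(z-1)B(z)$ has positive coefficients by Lemma \ref{folding} with $r=n+1$.
This is absurd, since it vanishes at $1$.
So $B$ is palindromic, and we apply Lemma \ref{folding} with $r=n$.
\end{proof}

\Bound*

\begin{proof}
We may assume that $N-1 > q^{(n+1)/2}$.
By Lemma \ref{positive} and the case $j=1$ of \eqref{counts},
\[
 mN \leq \sum_{k=0}^n a_kN_{k+1} = m\,(q^{n/2+1}+1),
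\]
which is the desired bound.
The table in the introduction shows that the Deligne--Lusztig curves attain it.

Suppose that equality holds, and put $h = n+2$.
Then $N_k = q^{h/2}+1$ for $1 \leq k \leq h-1$.
For these $k$ we have $t_k = q^{k/2}-q^{(h-k)/2}$, and so
\[
 0 = t_{-k}+t_{h-k} = \sum_{B(z)=0} \mu_z(1+z^h)z^{-k},
\]
where $\mu_z > 0$ is the multiplicity of $z$ among the $z_i$.
As $B$ has only $n$ roots, a Vandermonde determinant shows that $z^h = -1$ for each of them.

The quotient $(z^h+1)/B(z)$ is then a real monic quadratic with constant term $1$ and with distinct roots on the unit circle.
It therefore equals $z^2-2z\cos\varphi+1$, where $0 < \varphi < \pi$ and $\varphi$ is an odd multiple of $\pi/h$.
Expanding its reciprocal as a power series gives
\[
 b_k = \frac{\sin (k+1)\varphi}{\sin\varphi}, \qquad 0 \leq k \leq n .
\]
These numbers are positive, so $(n+1)\varphi < \pi$, and thus $\varphi = \pi/h$.

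It follows that the integer $a_{n-1}$ equals $2\sqrt q\cos(\pi/h)$.
Hence the algebraic integer $2\cos(2\pi/h) = a_{n-1}^2/q-2$ is rational.
Since $h \geq 3$, this leaves $h = 3$, $4$, or $6$, with $q$, $2q$, or $3q$ a square, respectively.
In each case $q$, $N$, and $m(t)$ are as in the corresponding row of the table.
So is $g$, because it is determined by \eqref{counts} with $j=0$.
We conclude by Lemma \ref{unique} if $q \neq 3$, and by Lemma \ref{ree3} below if $q=3$.
\end{proof}

A curve is \emph{Diophantine stable} for an extension of its ground field if it gains no points there, and the Deligne--Lusztig curves are known examples \cite{BLV24}.
They turn out to be the curves which remain stable for as long as $n$ permits.

\begin{corollary}\label{stable}
If $X$ has no closed point of degree $d$ with $2 \leq d \leq n+1$, then $X$ is a Hermitian, Suzuki, or Ree curve.
\end{corollary}

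\begin{proof}
Here $N_1 = \cdots = N_{n+1}$.
Since $m(1) \neq 0$, the case $j=1$ of \eqref{counts} gives $N = qa_0+1$.
Now $a_0 = \pm q^{n/2}$ and $N \geq 0$, so $X$ attains the bound of Theorem \ref{bound}.
\end{proof}

\section{The Frobenius Embedding}\label{sec:embedding}

We regard \eqref{fundequiv} as a single linear equivalence on $X \times X$.
For the Ree curve, the resulting function of two points is the bilinear expression $G(P,Q)$ which Skabelund uses in \cite[\S4]{Ska17} to find osculating hyperplanes.
For maximal curves it is the Hermitian form of \cite{KT01}.
We will need only its divisor.

\Embedding*

\begin{proof}
We work over $\overline{\mathbb F}_q$.
Let $\Gamma_k = \{(P,\Fr^k(P))\} \subset X \times X$, let $C = \sum a_k\Gamma_k$, and let $L = \mathcal O(mP_0)$.
By \eqref{fundequiv}, the restriction of $\mathcal O(C)$ to each fiber $\{P\} \times X$ is $L$.
The seesaw principle gives $\mathcal O(C) \cong A \boxtimes L$ for some line bundle $A$ on $X$.
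The effective divisor $C$ is therefore cut out by a section
\[
 G(P,Q) = \sum_i e_i(P)f_i(Q),
\]
where the $f_i$ are a basis of $H^0(L)$ and the $e_i$ lie in $H^0(A)$.
For fixed $Q$, the section $G(\cdot,Q)$ of $A$ is nonzero, with divisor
\[
 \sum_{k=0}^n a_kq^k\Fr^{-k}(Q) = m(q\Fr^{-1})(Q) .
\]
In particular the $f_i$ have no common zero, so they define a morphism $f$.

Suppose that $f(Q) = f(Q')$.
Then $G(\cdot,Q)$ and $G(\cdot,Q')$ are proportional, so $m(q\Fr^{-1})$ kills the divisor $Q-Q'$.
On the complex vector space with basis the points in the Frobenius orbits of $Q$ and $Q'$, the operator $\Fr$ has finite order.
The eigenvalues of $m(q\Fr^{-1})$ on this space are thus of the form $m(q\zeta)$ with $|\zeta|=1$.
None of these is zero, because the roots of $m(t)$ have absolute value $\sqrt q$.
Hence $Q = Q'$.

Suppose next that the differential of $f$ vanishes at $Q$.
Choose a local parameter $t$ and a trivialization of $L$ at $Q$.
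At $t=0$ the vector $(df_i/dt)$ is a multiple of $(f_i)$, so
\[
 \psi(P) = \frac{\partial G/\partial t}{G}\,\Big|_{t=0}
\]
is a constant function of $P$.
Let $P_1 = \Fr^{-n}(Q)$, and let $I$ be the set of $k \leq n$ with $\Fr^k(P_1) = Q$.
Near $(P_1,Q)$ the section $G$ is a unit times $\prod_{k \in I}(t-\phi_k(P))^{a_k}$, where $\phi_k = t \circ \Fr^k$ vanishes at $P_1$ to order exactly $q^k$.
So $\psi+\sum_{k \in I}a_k/\phi_k$ is regular at $P_1$.
Since $n \in I$ and $a_n=1$, the function $\psi$ has a pole of order $q^n$ at $P_1$, a contradiction.
This proves that $\mathcal D_X$ is very ample.

Under the additional hypotheses, Lemma \ref{SVHV} gives $N_0 = N-(q-1)m$.
The cases $j=0$ and $j=1$ of \eqref{counts} then read
\[
 a_0N+\sum_{k=1}^n a_kN_k = m(qa_0+1) = a_0N+\sum_{k=1}^n a_kN_{k+1} .
\]
Subtracting, and setting $a_{n+1}=0$, we obtain
\[
 \sum_{k=2}^{n+1}(a_{k-1}-a_k)(N_k-N) = 0 .
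\]
Each difference $a_{k-1}-a_k$ is positive, so $N_2 = \cdots = N_{n+1} = N$.
Now apply Corollary \ref{stable}.
\end{proof}

Combining this with Lemma \ref{positive} gives a criterion involving only $n$ and $N$.

\begin{corollary}\label{ample}
If $N > q^{(n+1)/2}+1$, then $\mathcal D_X$ is very ample.
\end{corollary}

\section{The Gap Below the Bound}\label{sec:gap}

In this section we write
\[
 \delta = n/\sqrt q, \qquad \gamma = 2\sqrt\delta,
\]
and assume that
\begin{equation}\label{near}
 N-1 \geq (\tfrac12+\gamma)\,q^{n/2+1} .
\end{equation}
Our aim is to verify the hypotheses in the second part of Theorem \ref{embedding}.
The first inequality of Lemma \ref{SVHV} is of no use unless $g$ is small compared with $N$, so we begin by bounding the genus.

By Theorem \ref{bound} we have $\gamma \leq 1/2$, whence $\delta \leq 1/16$ and $\sqrt q \geq 16$.
In particular Lemma \ref{positive} applies.
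Thus $B$ is palindromic with positive coefficients, $a_0 = q^{n/2}$, and
\begin{equation}\label{msize}
 m \leq (\sqrt q+1)^n \leq e^\delta a_0 \leq (1+2\delta)a_0 .
\end{equation}
For $k \geq 1$ put $s_k = (N_k-1)q^{-k/2} > 0$, so that $t_k = q^{k/2}-s_k$.
By \eqref{near},
\begin{equation}\label{s1}
 s_1 \geq (\tfrac12+\gamma)\sqrt q\,a_0 \geq 8a_0 .
\end{equation}

\begin{lemma}\label{genus}
Under the assumption \eqref{near}, we have $8g \leq \gamma(N-1)$.
\end{lemma}

\begin{proof}
For $0 \leq j \leq n$, equation \eqref{rows} says that
\[
 2g\,b_j = \sum_{k \neq j}\big(s_{|k-j|}-q^{|k-j|/2}\big)b_k .
\]
The sum $\sum_k q^{|k-j|/2}b_k$ is a convex function of $j$ which equals $m$ at $j=0$ and at $j=n$, so it is at most $m$ in between.
Also $b_0=1$ and $b_1 \leq n$.
Taking $j=0$ and then $j=k-1$, we find
\begin{equation}\label{two}
 \sum_{k=2}^n s_kb_k \geq 2g-ns_1,
 \qquad
 2g\,b_{k-1} \geq s_1b_k-m \quad (2 \leq k \leq n).
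\end{equation}
By \eqref{s1} we have $2g \geq -t_1 \geq 7a_0$, so that $s_k \leq 2g+a_0 \leq 4g$ for $k \leq n$.
Multiply the second inequality in \eqref{two} by $s_k/2g$, sum over $k$, and use the first.
The result is
\[
 \sum_{k=2}^n s_kb_{k-1} \geq s_1-\frac{ns_1^2}{2g}-2nm .
\]
The left hand side also occurs in the case $j=-1$ of \eqref{rows}, which reads
\[
 \sqrt q\,m = s_1+\sum_{k=2}^n s_kb_{k-1}+s_{n+1} .
\]
Therefore $(1+2\delta)\sqrt q\,m \geq 2s_1-ns_1^2/2g$.
Divide by $s_1$ and use \eqref{msize} and \eqref{s1}, along with $(1+2\delta)^2 \leq 1+5\delta$ and $5\delta \leq \gamma \leq 1/2$.
This gives
\[
 \frac{ns_1}{2g} \geq 2-\frac{1+5\delta}{\frac12+\gamma} = \frac{2\gamma-5\delta}{\frac12+\gamma} \geq \gamma .
\]
Since $ns_1 = \delta(N-1) = \gamma^2(N-1)/4$, the lemma follows.
\end{proof}

\begin{lemma}\label{decreasing}
Under the assumption \eqref{near}, we have $a_0 > a_1 > \cdots > a_n$.
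\end{lemma}

\begin{proof}
We must show that $b_{j+1} < \sqrt q\,b_j$ for $0 \leq j < n$.
If $j+1 = n-j$, then $b_{j+1} = b_j$.
Otherwise consider \eqref{folded} with $r=n$ and $u_k=b_k$.
The terms with $k \in \{j,n-j\}$ contribute at most $8g\,b_j$, and all other terms are negative by Lemma \ref{folding}.
By \eqref{tk} and \eqref{s1}, the coefficient of $b_{j+1}$ is
\[
 t_1+t_{n-2j-1} \leq 2a_0-s_1 \leq -\tfrac34 s_1 .
\]
Lemma \ref{genus} now gives
\[
 \tfrac34 s_1b_{j+1} \leq 8g\,b_j \leq \tfrac12(N-1)b_j = \tfrac12\sqrt q\,s_1b_j . \qedhere
\]
\end{proof}

\Gap*

\begin{proof}
Suppose that \eqref{near} holds.
By Corollary \ref{ample}, the series $\mathcal D_X$ embeds $X$ as a curve of degree $m$.
We have $2g \leq \gamma qa_0/4$ by Lemma \ref{genus} and Theorem \ref{bound}, and $(q+2)m \leq (1+4\delta)qa_0 = (1+\gamma^2)qa_0$ by \eqref{msize}.
Hence
\[
 2g-2+(q+2)m < (1+\tfrac14\gamma+\gamma^2)\,qa_0 < (1+2\gamma)\,qa_0 < 2N .
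\]
By Lemma \ref{SVHV}, this embedding has $\nu_1 > 1$.
Lemma \ref{decreasing} and Theorem \ref{embedding} show that $X$ is a Hermitian, Suzuki, or Ree curve.
\end{proof}

\begin{remark*}
Let $Y$ be the quotient of a Deligne--Lusztig curve with $n$ eigenvalues by an involution defined over $\Fq$.
Then $Y$ has more than $\frac12q^{n/2+1}$ rational points and at most $n$ distinct eigenvalues.
For large $q$ it has exactly $n$, by Theorem \ref{bound}, and its genus is too small for it to be a Deligne--Lusztig curve.
So the constant $1/2$ is best possible for $n=1,2,4$.
\end{remark*}

\section{The Smallest Ree Curve}

Let $R$ be the Ree curve over $\mathbb F_3$, given by
\[
 y^3-y = x(x^3-x), \qquad z^3-z = x^2(x^3-x).
\]
It has $28$ rational points.
Of the eight nontrivial characters of this cover of the $x$-line, two have conductor $5$ and six have conductor $6$, so $R$ has genus $15$.
Then \eqref{serre} is an equality for $u = (1,\sqrt3,2,\sqrt3,1)$, so every eigenvalue of $R$ is a root of
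\begin{equation}\label{m3}
 (t^2+3t+3)(t^2+3) = t^4+3t^3+6t^2+9t+9 .
\end{equation}
All four roots occur, by the inequality in Theorem \ref{bound}.
This confirms the last row of the table for $q_0=1$.
It remains to prove uniqueness.

\begin{lemma}\label{ree3}
A curve $X$ over $\mathbb F_3$ with $g=15$, $N=28$, and $m(t)$ equal to \eqref{m3} is $\mathbb F_3$-isomorphic to $R$.
\end{lemma}

\begin{proof}
We first produce functions $x$ and $y$ on $X$ satisfying the first equation of $R$.
Fix a rational point $P_\infty$, and let $V = L(28P_\infty) \subset \mathbb F_3(X)$.
Write $\Gamma_{-k}$ for the transpose of $\Gamma_k$, and put
\[
 C = \Gamma_{-2}+3\Gamma_{-1}+6\Gamma_0+3\Gamma_1+\Gamma_2 .
\]
The restriction of $C$ to $\{P\} \times X$ is the left hand side of \eqref{fundequiv} for the point $\Fr^{-2}(P)$.
Since $C$ is symmetric and defined over $\mathbb F_3$, the seesaw principle gives $G \in V \otimes V$ with divisor $C-28(P_\infty \times X+X \times P_\infty)$.

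Let $u$ and $t$ be the two pullbacks to $X \times X$ of a local parameter at $P_\infty$ defined over $\mathbb F_3$.
Expand $u^{28}G(P,Q) = \sum_i u^if_i(Q)$, with $f_i \in V$.
Up to a unit of $\mathbb F_3[[u,t]]$, the series $(ut)^{28}G$ is
\[
 (u-t^9)(u-t^3)^3(t-u)^6(t-u^3)^3(t-u^9).
\]
This product has order $28$ on each axis, and its $u$-derivative at $u=0$ has order $19$ in $t$.
Its homogeneous part of lowest degree is $u^4t^4(t^6+u^3t^3+u^6)$.
Hence $f_0$ is a nonzero constant, and $f_1$, $f_7$, and $f_{28}$ have poles of order $9$, $21$, and $28$ at $P_\infty$.

Put $x = f_1$ and $\ell = x^3-x$.
The function $\ell$ has degree $27$, so its zeros are the $27$ rational points other than $P_\infty$, and they are simple.
In particular $x$ is separating.
The same count shows that no nonconstant function in $V$ has pole order less than $9$.

Now consider
\[
 W = G(P,Q)^4-G(\Fr P,Q)\,G(P,\Fr Q).
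\]
As $G(P,Q)^3 = G(\Fr P,\Fr Q)$, the function $W$ vanishes whenever $P$ or $Q$ is a rational point other than $P_\infty$.
The same argument applied to $(ut)^{28}G$ shows that $W$ has poles of order at most $111$ along $P_\infty \times X$ and $X \times P_\infty$.
The second term of $W$ has divisor of zeros $3C+\Gamma_3+\Gamma_{-3}$, so $W$ also vanishes on $3C$.
Thus $W/(\ell(P)\ell(Q)G^3)$ has no poles, and
\begin{equation}\label{hirota}
 G^4-G(\Fr P,Q)\,G(P,\Fr Q) = c\,\ell(P)\ell(Q)\,G^3
\end{equation}
for some constant $c$.

Let a prime denote differentiation with respect to $x(Q)$.
The functions $G^3$ and $G(P,\Fr Q)$ have derivative zero, and $\ell(Q)' = -1$.
Adding to \eqref{hirota} its derivative multiplied by $\ell(Q)$, we find that
\[
 \rho(P,Q) = \frac{G(P,Q)+\ell(Q)G'(P,Q)}{G(P,\Fr Q)}
\]
satisfies $\rho(\Fr P,Q) = \rho(P,Q)$.
Comparing degrees in $P$ shows that $\rho$ depends on $Q$ alone.
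So $f_i+\ell f_i' = \rho f_i^3$ for all $i$.
The case $i=0$ gives $\rho=1$, that is,
\begin{equation}\label{ode}
 f_i^3-f_i = \ell f_i' .
\end{equation}

By \eqref{ode}, the function $f_{28}'$ has a pole of order $57$ at $P_\infty$, while $df_{28}$ has a pole of order $29$.
So $dx$ vanishes to order $28 = 2g-2$ at $P_\infty$, and $x$ is unramified elsewhere.
Differentiating \eqref{ode} gives $f_7'' = 0$.
Therefore $f_7' = y^3$ for a function $y$ whose only pole is $P_\infty$, of order $12$.
Then $(y^3-y)/\ell$ is regular away from $P_\infty$ and has pole order $9$, so it equals $\alpha x+\beta$ with $\alpha = \pm1$ and $\beta \in \mathbb F_3$.
Replacing $y$ by $\alpha(y-\beta x)$, we get $y^3-y = x(x^3-x)$.

This equation defines a curve $Y$ of genus $3$.
The map $X \to Y$ has degree $3$, is ramified only over infinity, and splits the nine affine rational points of $Y$ completely.
By the Hurwitz formula its different has degree $16$.
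To identify it, we use \eqref{serre} with $u = (1,2,2,2,1)$.
This shows that every curve $Z$ over $\mathbb F_3$ satisfies
\begin{equation}\label{F3}
 14\,g(Z) \geq 10.4\,(\#Z(\mathbb F_3)-1)-75 .
\end{equation}

If $X \to Y$ were not Galois, its Galois closure would contain a double cover of $Y$ which splits the nine affine points and is unramified away from infinity.
A double cover in odd characteristic has an even number of branch points, so this one would be unramified.
It would then have genus $5$ and at least $18$ rational points, against \eqref{F3}.

Thus $X$ and $R$ are both cyclic cubic covers of $Y$, with conductor $8$ at infinity, in which the nine affine points split.
As in \cite{Taf26}, we compare them through their compositum.
If the two covers were distinct, it would be a curve $Z$ of degree $9$ over $Y$ with at least $81$ rational points, and
\[
 2g(Z)-2 \leq 9 \cdot 4+8 \cdot 8 = 100 .
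\]
So $g(Z) \leq 51$, whereas \eqref{F3} requires $g(Z) > 54$.
Hence $X \cong R$.
\end{proof}

\end{document}
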